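\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\lag{\langle}
\def\rag{\rangle}
\def\mO{\mathcal O}

\begin{document}
\title{Exact Proto-fields and the Breakdown of Bulk Locality\\ in AdS$_3$/WCFT$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetry defines a gravitationally dressed scalar in AdS$_3$, the proto-field, at finite central charge. In this work we solve for the proto-field of the AdS$_3$/WCFT$_2$ correspondence, imposing both the Virasoro and the Kac-Moody conditions and allowing any constant anti-holomorphic stress tensor. We obtain its exact propagator, which in the Poincar\'e background is an elementary factor times the pure $SU(2)$ Nekrasov function. In the other backgrounds we find the exact domain of convergence and prove that there is a singularity whose position does not depend on the central charge. The method also locates the singularities of the AdS$_3$/CFT$_2$ proto-field. For all finite $c\ge2$ and $h\ge1/16$, the holomorphic propagator becomes singular at geodesic distance $\cosh\sigma=2$, and the full propagator at equal depths becomes singular at $\cosh\sigma=5/2$. The spectral density grows exponentially, and no compactly supported smearing at fixed depth creates a normalizable state.
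\end{abstract}

\tableofcontents

\section{Introduction}

Holography describes quantum gravity in Anti-de Sitter spacetime by a field theory on the boundary \cite{Maldacena}. In three dimensions the type of field theory depends on the boundary conditions. The Brown-Henneaux conditions \cite{BH} lead to a CFT with two Virasoro algebras. The Comp\`ere-Song-Strominger (CSS) conditions \cite{CSS} lead to one Virasoro and one $U(1)$ Kac-Moody algebra, the symmetry of a warped CFT (WCFT) \cite{DHH}. In both cases the symmetry accounts for all the gravitons, so one can ask what happens to a local bulk field at finite Newton constant.

Bulk reconstruction makes this question precise. A free bulk field is a sum of global descendants of a boundary primary \cite{HKLL}. Anand, Chen, Fitzpatrick, Kaplan and Li included all Virasoro descendants by imposing bulk primary conditions, which define the proto-field \cite{Anand}. Other dressings and the coupling to a $U(1)$ Chern-Simons field were treated in \cite{CKS}.

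The most detailed study of the proto-field propagator is that of Chen, Fitzpatrick, Kaplan and Li \cite{CFKL}. For the part due to holomorphic gravitons, they found a branch point at geodesic distance $\cosh\sigma=2$ in the limit $h\to\infty$, and saw the same value numerically at small $c$. For light fields at large $c$ they reported numerical evidence that the singularity moves to $\sigma\propto c^{-1/4}$. The singularity of the full propagator was only estimated numerically.

Lin and Chen carried the construction over to AdS$_3$/WCFT$_2$ \cite{LC}. They derived the bulk primary conditions and the bulk-boundary propagator in the Poincar\'e background, and expanded the proto-field in Virasoro quasi-primaries. The propagator was left as a sum of double series with unevaluated norms, and its convergence was not studied. Moreover, for a charged field their expansion does not obey the Kac-Moody condition, as we explain in section 4.

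In this work we obtain the following results.
\begin{enumerate}
\item We solve both bulk primary conditions for every value of the constant $\bar L$ that labels a CSS background. The exact propagator is the single sum \eqref{exact}. For $\bar L=0$ it takes the closed form \eqref{closed}.
\item For $\bar L\neq0$ the exact domain of convergence is \eqref{domain}. At equal depths the propagator has a true singularity at the separation \eqref{taustar}, which depends on neither the central charge nor the level.
\item With Brown-Henneaux conditions, the holomorphic propagator is analytic for $\cosh\sigma>2$ and singular at $\cosh\sigma=2$. The full propagator at equal depths is analytic for $\cosh\sigma>5/2$ and singular at $\cosh\sigma=5/2$. This holds for every finite $c\ge2$ and $h\ge1/16$. In particular, $c^{-1/4}$ does not set the radius of convergence of the exact series.
\item In the situations of items 2 and 3, the spectral density of the proto-field grows exponentially. Its integral against any nonzero test function of compact support, at fixed depth, diverges.
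\end{enumerate}

The starting observation is that the bulk primary conditions define the irregular state of Gaiotto \cite{Gaiotto}. We need the growth rate of its norm. That rate is the one suggested by the strong-coupling expansions proposed in \cite{ILT,GMS}, and we prove the statement we need directly from unitarity. The new content of this work is the solution for the bulk field and the analytic structure of its propagators.

Section 2 fixes the setup. Section 3 treats the global reconstruction at general $\bar L$. In section 4 we construct the proto-field and compute its propagator, and in section 5 we find its singularities. Section 6 deals with the Brown-Henneaux case. Section 7 summarizes the results and their limits.

\section{The AdS/WCFT setup}

This section collects what we need from the boundary and the bulk, in the conventions of \cite{LC}. The symmetry algebra is
\be
\begin{aligned}
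&[L_n,L_m]=(n-m)L_{n+m}+\frac{c}{12}n(n^2-1)\delta_{n,-m},\\
&[L_n,P_m]=-mP_{n+m},\qquad [P_n,P_m]=\frac k2\, n\,\delta_{n,-m},
\end{aligned}
\ee
with real $k\neq0$. A primary $\mO$ has weight $h>0$ and real charge $Q$. Its conjugate $\mO^\dagger$ has charge $-Q$, and \cite{SX}
\be
\lag\mO(z_1,\bar z_1)\mO^\dagger(z_2,\bar z_2)\rag=z^{-2h}e^{iQ\bar z},\qquad z=z_1-z_2,\quad \bar z=\bar z_1-\bar z_2 .
\ee

The generators $L_n'=L_n-\frac1k\sum_m :\!P_{n-m}P_m\!:$ commute with all $P_m$. They form a Virasoro algebra under which $\mO$ is primary, with
\be
c'=c-1,\qquad h'=h-\frac{Q^2}{k}.
\ee
The Verma module of $\mO$ is the tensor product of the Virasoro Verma module $V(c',h')$ and a Fock module, and correlators factorize accordingly \cite{AS}. The highest weight state of the Fock module contributes $z^{-2Q^2/k}e^{iQ\bar z}$ to the two-point function.

For $c'>1$ and $h'>0$ the module $V(c',h')$ is irreducible and unitary \cite{KR}, whatever the sign of $k$. This suffices for section 4. In section 5 we assume
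\be\label{range}
c'\ge2,\qquad h'\ge\frac1{16}.
\ee
A holographic WCFT has large $c$ and $k<0$, so \eqref{range} holds there for every $h\ge1/16$.

In the bulk, a CSS solution is labelled by two functions of $z$ and a constant $\bar L$. When the two functions vanish, the metric is
\be\label{metric}
ds^2=\frac{dy^2+dz\,d\bar z}{y^2}+\kappa^2d\bar z^2,\qquad \kappa^2=-\frac{6\bar L}{c}.
\ee
The case $\kappa=0$ is the Poincar\'e background used in \cite{LC}. For $\kappa^2>0$ the $\bar z$ direction is thermal, as for a black hole. For $\kappa^2<0$ it behaves as in global AdS. We hold $\kappa$ fixed and treat it as independent of $k$, so that any relation between the two can be imposed afterwards.

\section{Global reconstruction on a general CSS background}

In this section we use only the global symmetry $SL(2,R)\times U(1)$. The results fix the normalization of the proto-field.

\subsection{Bulk-boundary propagator}

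The wave operator of \eqref{metric} is
\be
\Box=y^2\p_y^2-y\p_y+4y^2\p_z\p_{\bar z}-4\kappa^2y^4\p_z^2 .
\ee
As in \cite{LC}, we look for a solution of $\Box K=4h(h-1)K$ of the form
\be\label{Kbb}
K=y^{2h}z^{-2h}e^{iQ\bar z}A\Big(-\frac{y^2}{z}\Big),\qquad A(s)=\sum_{N\ge0}\frac{a_N}{N!}s^N,\qquad a_0=1 .
\ee
Comparing powers of $y$ gives
\be\label{rec}
a_{N+1}=-iQ\,a_N+\kappa^2N(2h+N-1)\,a_{N-1}.
\ee
This is equivalent to $(1-\kappa^2s^2)A'=(2h\kappa^2s-iQ)A$, so
\be\label{A}
A(s)=(1-\kappa s)^{-\alpha_+}(1+\kappa s)^{-\alpha_-},\qquad \alpha_\pm=h\mp\frac{iQ}{2\kappa}.
\ee
At $\kappa=0$ we recover $A=e^{-iQs}$, as found in \cite{LC}. Two consequences of \eqref{rec} will be used. The numbers $i^Na_N$ are real, and $Q\to-Q$ sends $a_N$ to $(-1)^Na_N$.

\subsection{Global bulk-bulk propagator}

The global field that reproduces \eqref{Kbb} is
\be
\phi=\sum_N \frac{a_N\,y^{2h+2N}}{N!\,(2h)_N}L_{-1}^N\mO .
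\ee
It is convenient to write
\be
s_i=-\frac{y_i^2}{z},\qquad \mathcal N=(y_1y_2)^{2h}z^{-2h}e^{iQ\bar z}.
\ee
Acting with derivatives on the boundary correlator, we get
\be
\lag\phi_1\phi_2^\dagger\rag=\mathcal N\sum_{m,l}a_ma_l\,s_1^ms_2^l\,\frac{(2h)_{m+l}}{m!\,l!\,(2h)_m(2h)_l}.
\ee
The Chu-Vandermonde identity can be written as
\be\label{CV}
\frac{(H)_{m+l}}{m!\,l!\,(H)_m(H)_l}=\sum_{n=0}^{\min(m,l)}\frac1{n!\,(H)_n\,(m-n)!\,(l-n)!}.
\ee
It separates the two sums and gives
\be\label{global}
\lag\phi_1\phi_2^\dagger\rag=\mathcal N\sum_{n\ge0}\frac{(s_1s_2)^n}{n!\,(2h)_n}A^{(n)}(s_1)A^{(n)}(s_2),
\ee
where $A^{(n)}$ is the $n$-th derivative. At $\kappa=0$ the sum equals $e^{-iQ(s_1+s_2)}\,{}_0F_1(;2h;-Q^2s_1s_2)$. Thus the double series of \cite{LC} is a Bessel function.

\section{Exact local reconstruction in AdS/WCFT}

We now include all descendants. We first solve the bulk primary conditions and then compute the propagator.

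\subsection{Solving the bulk primary conditions}

Write $\Phi(y,0,0)|0\rag=\sum_Ny^{2h+2N}|\Phi_N\rag$, with $|\Phi_N\rag$ at level $N$. The conditions derived in \cite{LC}, for any $\bar L$, are
\be\label{bpc}
L_m|\Phi_N\rag=0\quad(m\ge2),\qquad P_n|\Phi_N\rag=0\quad(n\ge1).
\ee
The expansion given there has $|\Phi_1\rag\propto L_{-1}|\mO\rag$. Since $P_1L_{-1}|\mO\rag=Q|\mO\rag$, the second condition fails for $Q\ne0$.

For $k\neq0$, the only Fock state annihilated by all $P_{n\geq 1}$ is the highest weight state. Hence $|\Phi_N\rag$ lies in $V(c',h')$, where $L_m$ acts as $L_m'$ for $m\ge1$.

Order each monomial in the $L'_{-m}$ with the largest $m$ on the left. The first condition says that $|\Phi_N\rag$ is orthogonal to all level $N$ monomials except $(L_{-1}')^N|\mO\rag$. The Gram matrix is nondegenerate, so there is at most one solution up to scale.

To see that one exists, let $\varepsilon$ be the character of the algebra of creation operators with $\varepsilon(L'_{-1})=1$ and $\varepsilon(L'_{-m})=0$ for $m\ge2$. It is well defined because commutators produce only $L'_{-m}$ with $m\ge3$. Define $w_N$ by $\lag U\mO|w_N\rag=\varepsilon(U)$ for all monomials $U$ of level $N$. Then
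\be\label{whit}
w_0=|\mO\rag,\qquad L_1'w_N=w_{N-1},\qquad L_m'w_N=0\quad(m\ge2).
\ee
These equations say that $\sum_N\Lambda^Nw_N$ is the Gaiotto state \cite{Gaiotto}.

As in \cite{Anand,LC}, the remaining scale at each level is fixed by requiring that $\lag\Phi\mO^\dagger\rag$ equal \eqref{Kbb}. Equation \eqref{two} below, with $l=0$, shows that this selects
\be\label{Phi}
\boxed{\;\Phi=\sum_{N\ge0}a_N\,y^{2h+2N}\,w_N\;}
\ee
with $a_N$ given by \eqref{rec}. For example,
\be
|\Phi_1\rag=\frac{-iQ}{2h'}\Big(L_{-1}-\frac{2Q}kP_{-1}\Big)|\mO\rag .
\ee
The same combination of generators appears at level one for a field charged under a Chern-Simons gauge field \cite{CKS}.

\subsection{The exact bulk-bulk propagator}

The dynamical input is the set of norms
\be
Z_n=\lag w_n|w_n\rag>0,\qquad Z(t)=\sum_{n\ge0}Z_nt^n .
\ee
Decompose $w_N$ into global descendants of quasi-primaries. Because $L_1'w_N=w_{N-1}$, there is a single quasi-primary $\chi_j$ at each level $j$ such that
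\be
w_N=\sum_{j=0}^N\frac{(L'_{-1})^{N-j}\chi_j}{(N-j)!\,(H_j)_{N-j}},\qquad H_j=2h'+2j .
\ee
With $C_j=\lag\chi_j|\chi_j\rag\ge0$, it follows that
\be\label{ZC}
Z_N=\sum_{j=0}^N\frac{C_j}{(N-j)!\,(H_j)_{N-j}} .
\ee

In the Virasoro factor, $\lag\chi_i(z_1)\chi_j(z_2)\rag=\delta_{ij}(-1)^jC_jz^{-H_j}$. Taking derivatives and restoring the Fock factor, we find
\be\label{two}
\lag w_m(z_1)\,w_l^\dagger(z_2)\rag=(-1)^mG_{ml}\,z^{-2h-m-l}e^{iQ\bar z},
\ee
where
\be\label{G1}
G_{ml}=\sum_j\frac{C_j\,(H_j)_{m+l-2j}}{(m-j)!\,(l-j)!\,(H_j)_{m-j}(H_j)_{l-j}} .
\ee
Now apply \eqref{CV} to each term, and do the sum over $j$ with \eqref{ZC}. The quasi-primaries drop out:
\be\label{G2}
G_{ml}=\sum_{n=0}^{\min(m,l)}\frac{Z_n}{(m-n)!\,(l-n)!}.
\ee

The propagator of \eqref{Phi} is $\mathcal N\sum_{m,l}a_ma_ls_1^ms_2^lG_{ml}$. Inserting \eqref{G2}, we obtain
\be\label{exact}
\boxed{\;\lag\Phi_1\Phi_2^\dagger\rag=\mathcal N\,S,\qquad S=\sum_{n\ge0}Z_n\,(s_1s_2)^nA^{(n)}(s_1)A^{(n)}(s_2).\;}
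\ee
This is an identity of power series in $s_1$ and $s_2$. In the range \eqref{range} the bound \eqref{upper} below shows that the double series converges absolutely for small $s_i$. The derivatives are elementary:
\be
A^{(n)}(s)=\kappa^nA(s)\sum_{j=0}^n\binom nj\frac{(-1)^{n-j}(\alpha_+)_j(\alpha_-)_{n-j}}{(1-\kappa s)^j(1+\kappa s)^{n-j}} .
\ee
In the Poincar\'e background the sum closes:
\be\label{closed}
\boxed{\;\lag\Phi_1\Phi_2^\dagger\rag=\Big(\frac{y_1y_2}{z}\Big)^{2h}\exp\Big[iQ\Big(\bar z+\frac{y_1^2+y_2^2}{z}\Big)\Big]\,Z\Big(-\frac{Q^2y_1^2y_2^2}{z^2}\Big).\;}
\ee

The function $Z$ is the pure $SU(2)$ Nekrasov function. This was conjectured in \cite{Gaiotto} and proved in \cite{FL,HJS}. Explicitly, set $c'=1+6q^2$, $q=b+b^{-1}$, $h'=q^2/4-\mathsf a^2$ and $\mathsf a_1=-\mathsf a_2=\mathsf a$. Then, as a rational function of $b$ and $\mathsf a$,
\be
\begin{aligned}
Z_n&=\sum_{|Y_1|+|Y_2|=n}\ \prod_{i,j=1}^2\ \prod_{x\in Y_i}\frac1{E_{ij}(x)\,(q-E_{ij}(x))},\\
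E_{ij}(x)&=\mathsf a_i-\mathsf a_j-b\,{\rm leg}_{Y_j}(x)+b^{-1}\big({\rm arm}_{Y_i}(x)+1\big),
\end{aligned}
\ee
where $Y_1,Y_2$ are Young diagrams. This makes \eqref{exact} fully explicit, but none of the proofs below uses it. The first coefficients are
\be
Z_1=\frac1{2h'},\qquad Z_2=\frac{c'+8h'}{4h'\,[(2h'+1)c'+2h'(8h'-5)]}.
\ee

As $c\to\infty$ at fixed $h'$, only $(L'_{-1})^n$ survives in $w_n$ \cite{Anand}, so
\be\label{largec}
Z_n\to\frac1{n!\,(2h')_n}.
\ee
The global result \eqref{global} is recovered if, in addition, $Q^2/k\to0$. Large $c$ alone is not enough, because the Kac-Moody modes replace $h$ by $h'$.

\section{Singularities of the exact propagator}

In this section we determine the growth of $Z_n$ and use it to locate the singularities. Throughout, $c'$ is finite and \eqref{range} holds. Primes on the Virasoro generators are dropped.

\subsection{Growth of the norms}

For an upper bound we use a twisted free boson. The special role of $c=1$, $h=1/16$ is familiar from the algebraic solution of Painlev\'e III, see \cite{GIL,ILT}. Let $[\alpha_r,\alpha_{r'}]=r\,\delta_{r,-r'}$ with $r\in\mathbb Z+\frac12$, and
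\be
L_n=\frac12\sum_r:\!\alpha_{n-r}\alpha_r\!:+\frac1{16}\delta_{n,0}.
\ee
This is a unitary representation with central charge one, whose ground state $\Omega$ has weight $1/16$. Consider
\be
\hat w_n=\frac{8^n}{(2n)!}\,\alpha_{-1/2}^{2n}\,\Omega .
\ee
On these states $L_1$ acts as $\frac12\alpha_{1/2}^2$. Every term of $L_m$ with $m\ge2$ contains some $\alpha_r$ with $r\ge3/2$. Hence the $\hat w_n$ obey \eqref{whit}. Their squared norms are $16^n/(2n)!$.

By \eqref{range} there is a unitary module with central charge $c'-1$ and highest weight $h'-1/16$ \cite{KR}. Let $\Omega'$ be its normalized highest weight vector. The states $\hat w_n\otimes\Omega'$ obey \eqref{whit} for the total Virasoro algebra, and $\Omega\otimes\Omega'$ generates a copy of $V(c',h')$. The orthogonal projection onto this copy commutes with the generators. By uniqueness it maps $\hat w_n\otimes\Omega'$ to $w_n$. A projection cannot increase the norm, so
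\be\label{upper}
Z_n\le\frac{16^n}{(2n)!}.
\ee

For a lower bound we use an algebraic relative of the quantum energy inequality of Fewster and Hollands \cite{FH}. Let $\psi$ be any finite real combination of the $w_N$. Fix an integer $M\ge3$ and put $X=\sum_{m=2}^M(-1)^mL_{-m}$. Since $X^\dagger\psi=0$,
\be
0\le\|X\psi\|^2=\lag\psi|[X^\dagger,X]|\psi\rag .
\ee
The expectation value of $L_j$ in $\psi$ vanishes for $|j|\ge2$. The remaining terms of the commutator are
\be
(M+2)(M-1)L_0-(M^2-4)(L_1+L_{-1})+\frac{c'}{48}(M-1)M(M+1)(M+2).
\ee
Divide by $(M+2)(M-1)$ and define
\be
\theta=\frac{M-2}{M-1},\qquad\gamma=h'+\frac{c'M(M+1)}{48}.
\ee
In the orthonormal basis $w_N/\sqrt{Z_N}$, the inequality says that the tridiagonal matrix
\be
J_{NN}=N+\gamma,\qquad J_{N-1,N}=J_{N,N-1}=-\theta\sqrt{Z_{N-1}/Z_N}
\ee
is positive semidefinite.

Its leading blocks are in fact positive definite. A null vector of one block, padded with a zero, would be a null vector of the next block. Since the off-diagonal entries are nonzero, the rows of that block, read from the bottom, would force all entries to vanish. Hence the pivots $\pi_N$ of Gaussian elimination are positive. They obey
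\be
\pi_0=\gamma,\qquad \theta^2\,\frac{Z_{N-1}}{Z_N}=\pi_{N-1}\,(N+\gamma-\pi_N).
\ee
Multiply these relations for $N=1,\dots,n$, and use $\pi_N(N+\gamma-\pi_N)\le(N+\gamma)^2/4$ for $1\le N\le n-1$. This is the usual estimate for chain sequences \cite{Chihara}, and it gives
\be\label{lower}
Z_n\ge\frac{4^{n-1}\theta^{2n}}{(\gamma)_n(\gamma+1)_n}.
\ee

Thus $\liminf(n!^2Z_n)^{1/n}\ge4\theta^2$, and $\theta\to1$ as $M\to\infty$. Together with \eqref{upper} and Stirling's formula, we conclude that
\be\label{growth}
\lim_{n\to\infty}\zeta_n^{1/n}=4,\qquad\zeta_n\equiv n!^2Z_n .
\ee
For the global coefficients \eqref{largec} the same limit equals $1$. The limits $n\to\infty$ and $c\to\infty$ therefore do not commute.

\subsection{Domain of convergence}

At $\kappa=0$, equation \eqref{growth} shows that $Z$ is entire and that $\log Z(t^2)=4t+o(t)$ as $t\to+\infty$. So \eqref{closed} is analytic for $z\neq0$. From now on we take $\kappa\ne0$.

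The point $s=\pm1/\kappa$ is a singularity of $A$ unless $\alpha_\pm$ is a non-positive integer. At least one of the two is singular, because $\alpha_++\alpha_-=2h>0$. Let $d(s)$ be the distance from $s$ to the nearest singular point. Cauchy's estimate for $A^{(n)}$ and \eqref{growth} show that \eqref{exact} converges absolutely and locally uniformly when
\be\label{domain}
\boxed{\;4\,|s_1s_2|<d(s_1)\,d(s_2).\;}
\ee

This domain cannot be enlarged. If $s$ has a unique nearest singular point, Darboux's theorem \cite{FS} gives $|A^{(n)}(s)/n!|^{1/n}\to1/d(s)$. Such points are dense, so the series diverges on a dense subset of the region where the inequality is reversed. If $s_1=s_2$ it diverges throughout that region, by the Cauchy-Hadamard formula and \eqref{growth}.

The bound \eqref{upper} is uniform in $c$. By dominated convergence, the exact propagator tends to the global one in \eqref{domain} as $c\to\infty$ and $Q^2/k\to0$. However, the global series \eqref{global} converges in the larger domain obtained by replacing $4$ with $1$.

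Now take equal depths $y_1=y_2=y$ and a Euclidean separation $z=i\tau$ with $\tau>0$. Then $s_1=s_2=ix$ with $x=y^2/\tau$, and the condition is $2x<d(ix)$.

For real $\kappa>0$ we have $d^2=\kappa^{-2}+x^2$. For $\kappa=i\nu$ with $\nu>0$,
\be
A(ix)=(1+\nu x)^{-h+Q/2\nu}(1-\nu x)^{-h-Q/2\nu}.
\ee
If $Q=-2\nu(h+j)$ with $j=0,1,2,\dots$, the quantized frequencies familiar from global AdS, then $d=\nu^{-1}+x$. Otherwise $d=|\nu^{-1}-x|$. The series therefore converges for $\tau>\tau_*$ and diverges just below $\tau_*$, where
\be\label{taustar}
\tau_*=\begin{cases}\sqrt3\,\kappa\,y^2, &\kappa>0,\\ \nu y^2, &\kappa=i\nu,\ Q=-2\nu(h+j),\\ 3\nu y^2,&\kappa=i\nu,\ \text{other }Q.\end{cases}
\ee
For the global field the corresponding values are $0$, $0$ and $2\nu y^2$. In the first two cases the global propagator is regular at every $\tau>0$.

\subsection{The spectral representation}\label{sec:spec}

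Divergence of one particular series does not imply a singularity. To show that $\tau_*$ is one, we pass to momentum space.

Define vectors $\mathbf v_N\in\ell^2$ with components
\be
(\mathbf v_N)_j=\sqrt{\frac{C_j}{\Gamma(H_j)}}\ \frac1{(N-j)!\,(H_j)_{N-j}},\qquad0\le j\le N,
\ee
and zero otherwise. By \eqref{G1}, $\mathbf v_m\cdot\mathbf v_l=G_{ml}/\Gamma(2h'+m+l)$. In the Hilbert space $\mathcal H=L^2(\mathbb R_+,dp;\ell^2)$ put
\be
\omega_N(\tau)=p^{h'+N-1/2}e^{-p\tau/2}\,\mathbf v_N,\qquad \lag\omega_m(\tau),\omega_l(\tau)\rag=\tau^{-2h'-m-l}G_{ml}.
\ee
Define $e_n(\tau)\in\mathcal H$ by the triangular relations
\be
\tau^{h'+N}\omega_N(\tau)=\sum_{n=0}^N\frac{e_n(\tau)}{(N-n)!}.
\ee
Comparison with \eqref{G2} shows that the $e_n(\tau)$ are orthogonal, with squared norms $Z_n$.

The coefficients $\beta_N=i^Na_Ny^{2N}$ are real, and $|\beta_N|\le C^{N+1}N!$ for some constant $C$. From \eqref{G2} and \eqref{upper} we have $G_{NN}\le25^N/N!^2$. Hence $F(p)=\sum_N\beta_Np^N\mathbf v_N$ is entire. For large $\tau$ the sum
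\be
\Psi(\tau)=\sum_N\beta_N\,\omega_N(\tau)=p^{h'-1/2}e^{-p\tau/2}F(p)
\ee
converges absolutely in $\mathcal H$, and
\begin{align}
\|\Psi(\tau)\|^2&=\int_0^\infty dp\;p^{2h'-1}\|F(p)\|^2e^{-p\tau}=\tau^{-2h'}S(\tau),\label{laplace}\\
\lag e_n(\tau),\Psi(\tau)\rag&=\tau^{-h'}Z_n\,(ix)^nA^{(n)}(ix).\label{overlap}
\end{align}

Let $\tau_0$ be the abscissa of convergence of the integral in \eqref{laplace}. By Landau's theorem, the Laplace transform of a non-negative measure is singular at its abscissa of convergence, when that is finite \cite[Ch.~II]{Widder}. Since $S$ is analytic for $\tau>\tau_*$, we have $\tau_0\le\tau_*$.

Suppose that $\tau_0<\tau_*$. For $\tau>\max(\tau_0,0)$ the function $p^{h'-1/2}e^{-p\tau/2}F(p)$ belongs to $\mathcal H$, and the left side of \eqref{overlap} is analytic in $\tau$. The right side is analytic down to values slightly below $\tau_*$, so \eqref{overlap} continues to hold there. Bessel's inequality then gives
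\be
\sum_nZ_n\big|x^nA^{(n)}(ix)\big|^2\le\tau^{2h'}\|\Psi(\tau)\|^2<\infty
\ee
slightly below $\tau_*$. This contradicts the divergence found above.

Therefore $\tau_0=\tau_*$. By Landau's theorem, \emph{the exact propagator has no analytic continuation to a neighborhood of $\tau_*$}. Only the unitarity of $V(c',h')$ was used, so this holds for negative level as well.

\subsection{Smearing}\label{sec:smear}

Since $S=\sum_jS_j\tau^{-j}$ is analytic at $\tau=\infty$, the complete two-point function has the representation
\be
\tau^{-2h}S(\tau)=\int_0^\infty dp\;p^{2h-1}R(p)\,e^{-p\tau},\qquad R(p)=\sum_j\frac{S_j\,p^j}{\Gamma(2h+j)},
\ee
for large $\tau$. The function $R$ is entire of exponential type. For $k>0$ it is non-negative on the positive axis, because $\tau^{-2Q^2/k}$ is the Laplace transform of a positive measure.

For an entire function $U$ of exponential type, let
\be
\lambda(U)=\limsup_{p\to+\infty}\frac{\log|U(p)|}{p}
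\ee
be its indicator along the positive axis. The singularity at $\tau_*$ implies $\lambda(R)\ge\tau_*>0$. So the spectral density is not tempered, and it falls outside the strictly localizable class of Jaffe \cite{Jaffe}.

We use three standard facts about entire functions of exponential type \cite[Chs.~I, III, V]{Levin}.
\begin{enumerate}
\item Differentiation does not increase the indicator.
\item A nonzero function that is bounded on the real axis has completely regular growth, and its indicator vanishes on that axis.
\item The indicator of a product is the sum of the indicators if one factor has completely regular growth.
\end{enumerate}

Let $f(z)$ be a nonzero integrable function of compact support, with Fourier transform $\hat f$. The function $g(p)=\hat f(p)\overline{\hat f(\bar p)}$ is entire of exponential type and bounded on the real axis. By facts 2 and 3, $\lambda(Rg)=\lambda(R)>0$.

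If $\int_0^\infty p^{2h-1}|Rg|\,dp$ were finite, the primitive of $Rg$ would be polynomially bounded on the positive axis. Fact 1 would then give $\lambda(Rg)\le0$, a contradiction. Hence
\be\label{nosmear}
\int_0^\infty dp\;p^{2h-1}|R(p)|\,|\hat f(p)|^2=\infty .
\ee
For $k>0$ this integral is proportional to the squared norm of the state created by $\Phi$ smeared with $f$. For $k<0$ it shows that the smeared two-point function is not absolutely convergent.

To summarize, for $\kappa\ne0$ the exact propagator is singular at a separation that does not shrink as $c$ grows. No compactly supported smearing along $z$ makes its spectral integral converge.

\section{The Brown-Henneaux proto-field}

The same tools answer the questions left open in \cite{CFKL}. In this section there is no Kac-Moody algebra, so $(c',h')=(c,h)$, with $c\ge2$ and $h\ge1/16$. The background is Euclidean Poincar\'e AdS$_3$. In the normalization of \cite{Anand,CFKL} the proto-field is
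\be
\varphi=\sum_N(-1)^NN!\,(2h)_N\,y^{2h+2N}\,w_N\otimes w_N .
\ee
The geodesic distance $\sigma$ enters through
\be
\xi=\frac1{\cosh\sigma}=\frac{2y_1y_2}{y_1^2+y_2^2+|z|^2},\qquad\rho=e^{-2\sigma}.
\ee

\subsection{The holomorphic propagator}

Equations (2.18) and (2.21) of \cite{CFKL} give
\be\label{holo1}
K_{\rm holo}=\sum_{j\ge0}C_j\,(2h)_{2j}\,\frac{\rho^{h+j}}{1-\rho}.
\ee
There $C_j$ is the sum of inverse squared norms over an orthogonal basis of level $j$ quasi-primaries, each containing $L_{-1}^j$ with coefficient one. The overlap of a level $j$ state with $w_j$ is precisely its coefficient of $L_{-1}^j$. So this $C_j$ equals our $\lag\chi_j|\chi_j\rag$.

We insert the standard expansion of the free propagator,
\be
\frac{\rho^{H/2}}{1-\rho}=\sum_{l\ge0}\frac{(H)_{2l}}{l!\,(H)_l}\Big(\frac\xi2\Big)^{H+2l},
\ee
with $H=2h+2j$, and use \eqref{ZC}. This gives
\be\label{holo2}
K_{\rm holo}=\sum_{n\ge0}(2h)_{2n}\,Z_n\Big(\frac\xi2\Big)^{2h+2n}.
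\ee
All terms are non-negative, so \eqref{holo1} and \eqref{holo2} converge or diverge together for $0<\rho<1$.

By \eqref{growth}, $\big((2h)_{2n}Z_n\big)^{1/n}\to16$. The radius of convergence is therefore $\xi=1/2$. By Pringsheim's theorem \cite{FS}, a power series with non-negative coefficients is singular at the positive point of its circle of convergence. Thus $K_{\rm holo}$ is analytic at larger distances and singular at
\be\label{cosh2}
\boxed{\;\cosh\sigma=2,\qquad\rho=7-4\sqrt3 .\;}
\ee

This proves the value seen numerically at small $c$ in \cite{CFKL}. It also shows that the value is the same at every finite $c$, including light fields at large $c$. The breakdown of the $1/c$ expansion at $\sigma\sim c^{-1/4}$ found there is a separate statement, which we do not dispute. By \eqref{largec}, any fixed number of coefficients looks free at large enough $c$, so estimates from a truncated series cannot detect \eqref{cosh2} in that regime.

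\subsection{The full propagator}

Put $u_i=y_i^2/|z|^2$. Using \eqref{two} for each chirality, we have
\be
K_{\rm full}=(u_1u_2)^h\sum_{m,l}m!\,(2h)_m\;l!\,(2h)_l\;G_{ml}^2\,(-u_1)^m(-u_2)^l ,
\ee
which converges absolutely for small $u_i$. Inserting \eqref{G2} twice gives
\be\label{full}
K_{\rm full}=(u_1u_2)^h\sum_{n,n'\ge0}\zeta_n\zeta_{n'}\,f_{nn'}(u_1)f_{nn'}(u_2),
\ee
with $f_{nn'}(u)=\sum_m\frac{(2h)_m}{m!}\binom mn\binom m{n'}(-u)^m$. These functions are defined for all $u>0$ by their generating function
\be\label{gen}
\sum_{n,n'}f_{nn'}(u)\,s^ns'^{\,n'}=\big[1+u(1+s)(1+s')\big]^{-2h}.
\ee

We need the largest bidisc on which \eqref{gen} is holomorphic. Put $r=\sqrt{u/(1+u)}$, $t=rs$ and $t'=rs'$. The bracket is then $(1+u)(1+rt+rt'+tt')$, which vanishes at
\be\label{blaschke}
t'=-\frac{1+rt}{r+t}.
\ee
The right side has modulus greater than one for $|t|<1$, and equal to one for $|t|=1$. So \eqref{gen} is holomorphic for $|s|,|s'|<1/r$ and unbounded near the boundary of this bidisc.

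Cauchy's estimate and \eqref{growth} now show that \eqref{full} converges to an analytic function when $4r_1r_2<1$, that is, when
\be\label{fulldomain}
(y_1^2+|z|^2)(y_2^2+|z|^2)>16\,y_1^2y_2^2 .
\ee
Conversely, suppose that it converges at $u_1=u_2=u$. Then $|f_{nn'}(u)|\le C_\epsilon(2-\epsilon)^{-n-n'}$ for every small $\epsilon>0$. So \eqref{gen} is holomorphic on the bidisc of radius $2$, which forces $r\le1/2$. At equal depths the series therefore converges for $|z|>\sqrt3\,y$ and diverges for $|z|<\sqrt3\,y$.

To show that this is a singularity, we repeat section \ref{sec:spec} in $\mathcal H\otimes\mathcal H$. Take $\tau=|z|$, $\beta_N=(-1)^NN!(2h)_Ny^{2N}$, and
\be
\Psi(\tau)=\sum_N\beta_N\,\omega_N(\tau)\otimes\omega_N(\tau),\qquad F=\sum_N\beta_N(pp')^N\,\mathbf v_N\otimes\mathbf v_N .
\ee
The bound on $G_{NN}$ gives $\|\beta_N\mathbf v_N\otimes\mathbf v_N\|\le C^{N+1}/\Gamma(2h+2N)$. So $F$ is entire of exponential type in the invariant mass $\mu=2\sqrt{pp'}$. For large $\tau$,
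\begin{align}
&K_{\rm full}=y^{4h}\|\Psi(\tau)\|^2=y^{4h}\int_0^\infty\!\!\int_0^\infty dp\,dp'\,(pp')^{2h-1}\|F\|^2e^{-\tau(p+p')},\label{KL}\\
&\lag e_n(\tau)\otimes e_{n'}(\tau),\Psi(\tau)\rag=\tau^{-2h}\,n!\,n'!\,Z_nZ_{n'}\,f_{nn'}(y^2/\tau^2).
\end{align}

The first line is the Laplace transform of a non-negative measure in $p+p'$. Landau's theorem shows that its abscissa is at most $\sqrt3\,y$. The right side of the second line is analytic for all $\tau>0$. If the abscissa were smaller, Bessel's inequality would make \eqref{full} converge for some $\tau<\sqrt3\,y$, which is impossible. Hence the full propagator at equal depths is singular at
\be
\boxed{\;|z|=\sqrt3\,y,\qquad\cosh\sigma=\frac52 .\;}
\ee

We can also read off the K\"all\'en-Lehmann density. The function $R(\mu)=\|F\|^2$ extends to an entire function of exponential type. Integrating \eqref{KL} over the rapidity gives
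\be
K_{\rm full}\propto\int_0^\infty d\mu\,\mu^{4h-1}R(\mu)\,K_0(\tau\mu),
\ee
where $K_0$ is the modified Bessel function. Divergence for $\tau<\sqrt3\,y$ gives $\lambda(R)\ge\sqrt3\,y$. Convergence for $\tau>\sqrt3\,y$ bounds the primitive of $R$, and fact 1 of section \ref{sec:smear} gives the opposite inequality. So
\be
\limsup_{\mu\to\infty}\frac{\log R(\mu)}{\mu}=\sqrt3\,y .
\ee

Finally, smear $\varphi$ over a Lorentzian slice of constant $y$ with a nonzero integrable function $f$ of compact support. The squared norm of the resulting state is proportional to
\be
\int d\eta\int_0^\infty d\mu\;\mu^{4h-1}R(\mu)\,\big|\hat f(\mu\cosh\eta,\mu\sinh\eta)\big|^2 .
\ee
For almost every $\eta$, the last factor is a nonzero entire function of $\mu$, of exponential type and bounded on the real axis. The argument leading to \eqref{nosmear} shows that the inner integral diverges. Thus \emph{the smeared state has infinite norm for every such $f$}.

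\subsection{Other geodesic dressings}

The effect is not tied to the Fefferman-Graham gauge. Consider the proto-field of \cite{CKS} at the bulk point $X=(y,z,\bar z)$, dressed along the geodesic to the boundary point $0$. Their formula (1.3) reads $\sum_{n,n'}n!\,n'!\,f_{nn'}(X)\,w_n\otimes w_{n'}$ in our notation, with
\be
\sum_{n,n'}f_{nn'}(X)\,s^ns'^{\,n'}=y^{2h}\big[1-zs-\bar zs'+r^2ss'\big]^{-2h},\qquad r^2=y^2+|z|^2 .
\ee
In the variables $t=rs$ and $t'=rs'$, the bracket vanishes at $t'=(1-tz/r)/(\bar z/r-t)$. As in \eqref{blaschke}, the largest bidisc has radius $1/r$.

The overlap of the states at $X_1$ and $X_2$ is
\be
\sum_{n,n'}\zeta_n\zeta_{n'}\,\overline{f_{nn'}(X_2)}\,f_{nn'}(X_1),
\ee
and it converges for $4r_1r_2<1$. This is the propagator between $X_1$, anchored at $0$, and the inverted image of $X_2$, anchored at $\infty$. Project these two points orthogonally onto the geodesic joining the anchors. The signed distance between the projections is $\ell=-\log(r_1r_2)$, so the condition is
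\be
\ell>\log4 .
\ee
For the free field the condition is $\ell>0$.

The constant is sharp for mirror pairs, $X_1=X_2=X$. Rescaling $X$ by a factor $\delta$ multiplies $f_{nn'}$ by $\delta^{2h+n+n'}$. The overlap is then $\delta^{4h}$ times a power series in $\delta^2$ with non-negative coefficients. By the bidisc argument its radius of convergence is reached at $\delta r=1/2$, and by Pringsheim's theorem $\ell=\log4$ is a singular point.

\section{Conclusion}

We have solved the Virasoro and Kac-Moody bulk primary conditions of AdS$_3$/WCFT$_2$ for any constant $\bar L$, and obtained the exact propagator of the proto-field. Its dependence on the central charge and the level is contained in the norms of the Gaiotto state. Unitarity forces these norms to grow faster than their global limit by a factor $4^n$, up to subexponential corrections. This fixes the position of the singularities for both the CSS and the Brown-Henneaux boundary conditions. The position is the same at every finite central charge, although the propagator approaches the free one as $c\to\infty$ throughout the domain of convergence.

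Several questions remain open. Our estimates assume \eqref{range}. At unequal depths we have found domains of convergence for \eqref{exact} and \eqref{full}, but not the maximal analytic continuations. We have not estimated the strength of the singularities, which may be very weak at large $c$. The statements about smearing concern a fixed depth. Finally, all results refer to the proto-field, which is built from a single primary module. It would be interesting to know whether the other primaries that enter a complete bulk field can cancel these singularities.

\end{document}
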